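\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tr}{\operatorname{tr}}

\title{Fair Representation by Subgraphs Requires Superlinear Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an edge-colored complete graph on $n$ vertices and a graph $H$ of maximum degree $d$, we seek a copy of $H$ in which every color appears in proportion to its overall frequency.
Alon conjectured that this is possible up to an additive error $c(d)$, and observed that $c(d)$ is at least linear in $d$.
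We prove that linear error is not achievable: $c(d)=\Omega(d^{6/5})$, already when $H$ is a clique on half of the vertices.

On the positive side, error $O(d^{3/2}\log n)$ suffices for any number of colors, as does error $O(n^{5/4}\log^{3/2} n)$.
Both bounds hold even if colors are replaced by arbitrary vectors of length at most one.
For such labels, we show that the exponent $5/4$ is optimal.
\end{abstract}

\section{Introduction}
An institute with $2N$ members can send $N$ of them to a retreat, at which every two participants will have one conversation.
Each pair of members has a natural topic: two of them share a grant, two others supervise the same student, and so on.
The organizers would like each topic to have the same share of the conversations at the retreat as it has among all pairs in the institute.

Some error is unavoidable.
Suppose that one member has a topic of her own, which she discusses with everybody.
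This topic deserves about $N/2$ conversations, but it gets either $0$ or $N-1$.
The organizers might still hope for a selection that is fair \emph{up to a few participants}, meaning that every topic is within $O(N)$ conversations of its share.

The retreat is an instance of the \emph{fair representation} problem~\cite{ABC17,Alon20,Alon22}.
The edges of $K_n$ are partitioned into color classes $E_1,\dots,E_k$, and we must choose a copy of a given graph $H$.
The proportional share of a color is the expected number of its edges in a uniformly random copy, namely $|E_i|\cdot|E(H)|/\binom n2$.
Alon~\cite{Alon20,Alon22} conjectured that, if $H$ has maximum degree $d$, some copy is within $c(d)$ of all shares, however large $n$ and $k$ are.
He noted that stars force $c(d)=\Omega(d)$.
To our knowledge, no larger lower bound has been found.
For forests and a fixed number of colors, linear error is known to suffice~\cite{HMP24,HST26}.
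This leads to our question:
\begin{quote}
\emph{Can all colors be represented proportionally up to an error that is linear in the maximum degree? If not, how fast must the error grow?}
\end{quote}

The question is also of interest to discrepancy theory.
A sum of signed vectors can always be balanced, in every coordinate, to within a constant times the effect of a single sign.
This is the Beck--Fiala theorem~\cite{BF81} if effects are measured in $\ell_1$, and the recently proved Koml\'os conjecture~\cite{GFL26,KL26} if they are measured in $\ell_2$.
Moving one vertex of $H$ changes the color counts by $O(d)$ in both norms.
A linear bound would therefore carry this principle over to one of the simplest objectives that are quadratic in the decisions.

\subsection{Our Techniques and Results}
In Section~\ref{sec:lower:colors}, we answer the first question in the negative.
We color $K_{2N}$ so that every clique on $N$ vertices misses some share by $\Omega(N^{6/5})$.
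In terms of the retreat, no selection is fair up to $o(N^{1/5})$ participants.
The coloring is based on a Reed--Solomon code and has two kinds of colors.
The first kind forces the clique to be spread more evenly over the code than a random set would be.
The second kind measures how unevenly the clique is spread, and its shares can only be met by a set that is about as uneven as a random one.

In Section~\ref{sec:lower:vectors}, we label edges by vectors of Euclidean length at most one, as in the Koml\'os problem.
The same conflict then forces an error of $\Omega(N^{5/4})$.

Section~\ref{sec:upper} gives two upper bounds, both for vector labels and both independent of the number of coordinates.
We cut $H$ into parts with similar degree profiles and embed one part at a time, using a random bijection that is biased by vector balancing.
The table summarizes the worst-case error, up to constant factors.

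\begin{center}
\begin{tabular}{llll}
\toprule
 & lower bound, colors & lower bound, vectors & upper bound, both\\
\midrule
at most $n$ vertices & $n^{6/5}$ & $n^{5/4}$ & $n^{5/4}\log^{3/2} n$\\
and degree at most $d\le n/2$ & $d^{6/5}$ & $d^{5/4}$ & $d^{3/2}\log n$\\
\bottomrule
\end{tabular}
\end{center}

Thus, we rule out linear error, and we determine the worst-case error for vector labels on $n$ vertices up to logarithmic factors.
We do not determine the exact exponent for colors.
Nor do we prove Alon's conjecture itself, since our upper bound in terms of $d$ contains a factor of $\log n$.

\subsection{Related Work}
Aharoni et al.~\cite{ABC17} initiated the study of fair representation, including the case of perfect matchings in complete bipartite graphs.
Alon~\cite{Alon20,Alon22} treated general graphs by local search, with error bounds that grow exponentially in the number of colors.

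A parallel line of work considers colorings in which all colors are equally frequent.
For two colors and spanning forests, Hollom, Mond, and Portier~\cite{HMP24} prove a bound that is linear in $d$ and tight up to an additive constant.
Banerjee and Hollom~\cite{BH26} handle $F$-factors with any fixed number $k$ of colors, and do so by replacing colors with unit vectors.
The closest work to ours is that of Hogan, Scott, and Tsarev~\cite{HST26}, who obtain error $O(dk^2)$ for spanning forests and $O(drk^2)$ for $F$-factors, where $F$ has $r$ vertices.
These upper bounds are independent of $n$ but grow with $k$, whereas ours are independent of $k$ but grow with $n$.

Our lower bounds use the polynomial designs of Nisan and Wigderson~\cite{NW94} and the quadratic-phase vectors of Wootters and Fields~\cite{WF89}, together with the double counting behind the Johnson and Welch bounds~\cite{Joh62,Wel74}.
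A related tension between being well balanced and looking random is central to the work of Harshaw et al.~\cite{HSSZ24} on experimental design.

\section{Preliminaries}
Let $H$ be a graph on $[n]=\{1,\dots,n\}$, possibly with isolated vertices.
A \emph{labeling} assigns to each edge $xy$ of $K_n$ a vector $h(x,y)=h(y,x)\in\R^m$ with $\|h(x,y)\|_2\le1$.
A \emph{coloring} is a labeling by standard basis vectors.
Copies of $H$ are given by permutations $\pi$ of $[n]$, and we set
\[
 F(\pi)=\sum_{ij\in E(H)}h(\pi(i),\pi(j)),\qquad
 p=\frac{|E(H)|}{\binom n2},\qquad
 \mu=p\sum_{x<y}h(x,y).
\]
The \emph{error} of a copy is $\|F(\pi)-\mu\|_\infty$, and $\disc(H,h)$ is the smallest error of any copy.

Let $c(d,n)$ be the supremum of $\disc(H,h)$ over all graphs $H$ with at most $n$ vertices and maximum degree at most $d$, and over all colorings $h$.
Define $c^*(d,n)$ in the same way for labelings in any dimension.
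Both quantities are nondecreasing in $d$ and $n$, and $c(d,n)\le c^*(d,n)$.
Alon's conjecture says that $c(d)=\sup_n c(d,n)$ is finite.

All implicit constants are absolute.
We write $\delta_i$ for a standard basis vector and $J$ for an all-ones matrix.
For a matrix $Z$, $\|Z\|_1$ is the sum of the absolute values of its entries and $\|Z\|_F$ is its Frobenius norm.
The matrix $\Pi$ of a bijection $\pi$ has $\Pi_{ix}=1$ if $\pi(i)=x$, and $\Pi_{ix}=0$ otherwise.

\paragraph{Subgaussian Vectors.}
A random vector $Y\in\R^m$ is \emph{$\sigma$-subgaussian} if $\E e^{\langle\theta,Y\rangle}\le e^{\sigma^2\|\theta\|_2^2/2}$ for all $\theta\in\R^m$.
We use the following standard facts.
\begin{itemize}
 \item[(S1)] If $\E Y=0$ and always $\|Y\|_2\le\sigma$, then $Y$ is $\sigma$-subgaussian.
 \item[(S2)] If each $Y_t$ is $\sigma_t$-subgaussian conditioned on the past, then $\sum_tY_t$ is $(\sum_t\sigma_t^2)^{1/2}$-subgaussian.
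 \item[(S3)] If $Y$ is $\sigma$-subgaussian, then $\E\|Y\|_\infty\le\sigma\sqrt{2\ln(2m)}$, and $(\E|\langle\theta,Y\rangle|^\nu)^{1/\nu}=O(\sigma\sqrt\nu\,\|\theta\|_2)$ for all $\nu\ge2$.
\end{itemize}

\begin{proposition}[Gram--Schmidt walk~\cite{BDGL19}]\label{prop:gs}
For any $v_1,\dots,v_r\in\R^m$ of Euclidean length at most $1$, there is a random $\varepsilon\in\{-1,1\}^r$ such that $\sum_e\varepsilon_ev_e$ is $\sqrt{40}$-subgaussian.
\end{proposition}
As in~\cite{HSSZ24}, we apply this to the augmented vectors $(v_e,\delta_e)/\sqrt2$.
This yields random signs for which \emph{both} $\sum_e\varepsilon_ev_e$ and $\varepsilon$ itself are $9$-subgaussian.

\paragraph{Strong Colorings.}
We also need a theorem of Haxell.
\begin{proposition}[\cite{Hax04}]\label{prop:strong}
Let $H$ have maximum degree $d\ge1$, and let $T\ge3d-1$.
If the vertices of $H$ are divided into groups of size at most $T$, then they can be partitioned into $T$ independent sets, each of which contains at most one vertex of every group.
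\end{proposition}

\section{Impossibility of Linear Error}
In this section, $n=2N$, and $H$ consists of a clique on $N$ vertices and $N$ isolated vertices.
A copy of $H$ is then just a set $S$ of $N$ vertices, and
\begin{equation}\label{eq:p}
 0.246\le p=\frac{N-1}{4N-2}<\frac14\qquad\text{for }N\ge32.
\end{equation}
We split the vertices of $K_{2N}$ into two halves $X$ and $Y$.
The edges between $X$ and $Y$ will force $S\cap X$ to be well balanced, and the edges inside $X$ will detect that it is.

\subsection{A Lower Bound for Colors}\label{sec:lower:colors}
A first attempt is to partition $X$ into a few equal classes, to color each edge between $X$ and $Y$ by the class of its endpoint in $X$, and to color each edge inside $X$ by whether its endpoints are in the same class.
The colors between $X$ and $Y$ force $S$ to meet the classes almost equally.
But a set that meets the classes equally contains fewer same-class pairs than a random set does on average.
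This shortfall is only of order $N$, and thus no better than the bound for stars.

To amplify the shortfall, we use $q$ partitions of $X$ at once, each enforced by its own portion of $Y$.
Their shortfalls add up to order $qN$.
For this sum to show up in a single color, it must be measured by a bounded number of colors.
We therefore need partitions in which any two vertices share a class only a bounded number of times.
Polynomials of low degree provide them.

\begin{theorem}\label{thm:colors}
Let $q$ be a prime power and $N=q^5$.
There is a coloring of $K_{2N}$ with at most $q^2+6$ colors in which every clique on $N$ vertices has error greater than $N^{6/5}/200$.
Consequently, $c(d)\ge c(d,2d)=\Omega(d^{6/5})$.
\end{theorem}

\begin{proof}
Let $X$ be the set of the $q^5$ formal polynomials of degree at most $4$ over $\F_q$.
Let $Y$ be the disjoint union of sets $Y_a$ for $a\in\F_q$, each of size $q^4$.
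We color the edges as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
endpoints & color\\
\midrule
$f\in X$ and $y\in Y_a$ & $(a,f(a))\in\F_q^2$\\
distinct $f,g\in X$ & $|\{a\in\F_q: f(a)=g(a)\}|\in\{0,1,2,3,4\}$\\
distinct $y,y'\in Y$ & one further color\\
\bottomrule
\end{tabular}
\end{center}
For each $(a,b)$, exactly $q^4$ polynomials satisfy $f(a)=b$, so color $(a,b)$ has $q^8$ edges.
Let $m_j$ be the number of edges of color $j\in\{0,\dots,4\}$.

Suppose that some set $S$ of $N$ vertices has error at most $\eta=q^6/200$.
Write
\[
 s=|S\cap X|,\qquad t_a=|S\cap Y_a|,\qquad s_{ab}=|\{f\in S\cap X: f(a)=b\}|,
\]
and let $e_j$ be the number of edges of color $j$ inside $S$.
Our assumption gives
\begin{equation}\label{eq:fair}
 |t_as_{ab}-pq^8|\le\eta\quad\text{for all }a,b,
 \qquad
 |e_j-pm_j|\le\eta\quad\text{for all }j.
\end{equation}
We will derive contradictory bounds on the imbalance
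\[
 D=\sum_{a,b\in\F_q}\Big(s_{ab}-\frac sq\Big)^2 .
\]

\paragraph{The Clique Meets All Parts.}
Summing the second inequality in \eqref{eq:fair} over $j$ gives $\binom s2\ge p\binom N2-5\eta$.
Since $N\ge32$ and $\eta\le N^2/3200$, it follows from \eqref{eq:p} that
\[
 s^2\ge pN(N-1)-10\eta\ge0.238N^2-0.004N^2 .
\]
Hence $s\ge0.48N$, and so
\begin{equation}\label{eq:s}
 s-pN\ge N/5 .
\end{equation}
Summing the first inequality in \eqref{eq:fair} over $b$ gives $t_as\ge pq^9-q\eta\ge q^9/5$.
As $s\le q^5$, we obtain $t_a\ge q^4/5$ for every $a$.

\paragraph{The Imbalance Is Small.}
Fix $a$.
The $q$ numbers $s_{ab}$ have mean $s/q$, and by \eqref{eq:fair} they all lie within $\eta/t_a$ of $pq^8/t_a$.
Since the mean minimizes the sum of squared deviations,
\begin{equation}\label{eq:small}
 D\le\sum_{a}q\,\frac{\eta^2}{t_a^2}\le\frac{25\eta^2}{q^6}=\frac{q^6}{1600}.
\end{equation}

\paragraph{The Imbalance Is Large.}
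The sum $\sum_{a,b}s_{ab}^2$ counts the triples $(f,g,a)$ with $f,g\in S\cap X$ and $f(a)=g(a)$.
Separating $f=g$ from $f\ne g$, it equals $qs+2\sum_jje_j$.
Moreover, $D=\sum_{a,b}s_{ab}^2-s^2$ and $s^2=s+2\sum_je_j$.
Therefore,
\[
 D=(q-1)s+2\sum_{j=0}^4(j-1)e_j .
\]
This identity holds for every subset of $X$ in place of $S\cap X$.
For $X$ itself, the imbalance is zero, and the identity reads $0=(q-1)N+2\sum_j(j-1)m_j$.
Subtracting $p$ times this equation, and using \eqref{eq:fair}, \eqref{eq:s}, and $\sum_j|j-1|=7$, we get
\[
 D=(q-1)(s-pN)+2\sum_{j=0}^4(j-1)(e_j-pm_j)\ge\frac q2\cdot\frac{q^5}5-14\eta=\frac{3q^6}{100}.
\]
This contradicts \eqref{eq:small}.

Finally, given $d\ge32$, let $q$ be the largest power of two with $q^5\le d$.
Then $c(d,2d)\ge q^6/200\ge d^{6/5}/12800$.
\end{proof}

The coloring has $k=O(q^2)$ colors and forces error $\Omega(qd)$.
Hence, if a bound of the form $d\cdot g(k)$ holds for all graphs and all colorings with at most $k$ colors, then $g(k)=\Omega(\sqrt k)$.

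\subsection{A Lower Bound for Vectors}\label{sec:lower:vectors}
In Theorem~\ref{thm:colors}, each partition is enforced by only a $1/q$ fraction of $Y$, because an edge has just one color.
With vector labels, every edge between $X$ and $Y$ can take part in all balance conditions, and we get a larger exponent.

\begin{theorem}\label{thm:vectors}
Let $q\ge7$ be a prime and $N=q^2$.
There is a labeling of $K_{2N}$ in which every clique on $N$ vertices has error greater than $N\sqrt{q-1}/100$.
Consequently, $c^*(d,2d)=\Omega(d^{5/4})$.
\end{theorem}

\begin{proof}
Let $r=q-1$, $\omega=e^{2\pi i/q}$, $X=\F_q^2$, and $|Y|=N$.
For $x=(\alpha,\beta)\in X$, define the unit vector
\[
 u_x=r^{-1/2}\big(\omega^{\alpha z^2+\beta z}\big)_{z\in\F_q\setminus\{0\}}\in\mathbb C^r,
\]
which we regard as a vector in $\R^{2r}$.
Summing over $\beta$ shows that $\sum_xu_x=0$.
For $(\alpha,\beta)\ne(0,0)$, the Gauss sum $\sum_{z\in\F_q}\omega^{\alpha z^2+\beta z}$ has absolute value $0$ or $\sqrt q$.
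Thus, $|\langle u_x,u_{x'}\rangle|\le(\sqrt q+1)/r\le2/\sqrt r$ for $x\ne x'$.
It follows that the labels
\[
 h(x,y)=(u_x,\,0,\,0),\qquad
 h(x,x')=\Big(0,\,\frac{\sqrt r}4\langle u_x,u_{x'}\rangle,\,\frac12\Big),\qquad
 h(y,y')=0
\]
in $\R^{2r}\times\R\times\R$, for $x,x'\in X$ and $y,y'\in Y$, have length at most $1$.

Suppose that some set $S$ of $N$ vertices has error at most $\eta=N\sqrt r/100$.
Let $s=|S\cap X|$ and $w=\sum_{x\in S\cap X}u_x$.
The last coordinate gives $|s(s-1)-pN(N-1)|\le4\eta\le0.002N^2$.
By \eqref{eq:p} and $N\ge49$, this implies $0.45N\le s\le0.55N$.
In particular, $s-pN\ge N/5$.

In the first $2r$ coordinates, the labels inside $S$ sum to $(N-s)w$, while $\mu$ vanishes.
Hence,
\[
 \|w\|_2^2\le\frac{2r\eta^2}{(0.45N)^2}\le\frac{r^2}{1000}\le\frac N{1000}.
\]
In the remaining coordinate, the labels inside $S$ sum to $\frac{\sqrt r}8(\|w\|_2^2-s)$, while $\mu$ equals $-\frac{\sqrt r}8pN$.
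Hence,
\[
 \|w\|_2^2\ge s-pN-\frac{8\eta}{\sqrt r}\ge0.12N,
\]
a contradiction.
The bound on $c^*(d,2d)$ follows by choosing a prime $q$ between $\sqrt d/2$ and $\sqrt d$.
\end{proof}

\section{Almost Fair Copies}\label{sec:upper}
The lower bounds exploit that strong balancing creates correlations between the vertices, which the edges of $H$ can detect.
To get upper bounds, we limit these correlations by embedding $H$ in $T$ stages and balancing only within each stage.
The errors of the stages accumulate at the rate $\sqrt T$.
The correlations only affect edges of $H$ whose endpoints are placed in the same stage, and such edges become rarer as $T$ grows.

\subsection{Balanced Random Bijections}
We first describe a single stage.
An \emph{array} on $I\times X$ is a family $b=(b_{ix})$ of vectors in $\R^m$, and it is \emph{bounded} if $\|b_{ix}\|_2\le1$ throughout.
For a matrix $Z\in\R^{I\times X}$, we write $b[Z]=\sum_{i,x}Z_{ix}b_{ix}$.
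If $b$ is bounded, then $\|b[Z]\|_2\le\|Z\|_1$.

\begin{lemma}\label{lem:bijection}
Let $|I|=|X|=s\le n$ with $n\ge2$, and let $a$ be a bounded array on $I\times X$.
There is a random bijection $I\to X$, with matrix $\Pi$, such that $Z=\Pi-J/s$ has the following properties:
\begin{enumerate}
 \item[(i)] $a[Z]$ is $O(\sqrt{\log n})$-subgaussian, and
 \item[(ii)] $(\E\|b[Z]\|_2^\nu)^{1/\nu}=O(\sqrt{\nu s}\,\log n)$ for every fixed bounded array $b$ and every $\nu\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $s=1$ is trivial.
For a matching $M$ on $I$, let
\[
 W_M=\mathrm{Id}-\frac12\sum_{\{i,j\}\in M}(\delta_i-\delta_j)(\delta_i-\delta_j)^\top
\]
be the doubly stochastic matrix that averages each matched pair.
By Lemma~\ref{lem:mixing} in the appendix, there are $L=\lceil3\log_2s\rceil$ matchings $M_1,\dots,M_L$ such that the products $R_\ell=W_{M_L}\cdots W_{M_{\ell+1}}$ satisfy $\|R_0-J/s\|_1\le1$.
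Here, $R_L=\mathrm{Id}$.

Let $\Pi_0$ be the matrix of a uniformly random bijection.
In round $\ell=1,\dots,L$, we choose a sign $\varepsilon_e$ for each pair $e=\{i,j\}\in M_\ell$, and we swap the images of $i$ and $j$ if $\varepsilon_e=-1$.
That is,
\[
 \Pi_\ell=\Big(W_{M_\ell}+\frac12\sum_{e=\{i,j\}\in M_\ell}\varepsilon_e(\delta_i-\delta_j)(\delta_i-\delta_j)^\top\Big)\Pi_{\ell-1}.
\]
Since $R_{\ell-1}=R_\ell W_{M_\ell}$, we have
\[
 R_\ell\Pi_\ell-R_{\ell-1}\Pi_{\ell-1}=\sum_{e\in M_\ell}\varepsilon_eG_{\ell,e},
 \qquad\text{where }
 G_{\ell,e}=\frac12R_\ell(\delta_i-\delta_j)(\delta_i-\delta_j)^\top\Pi_{\ell-1}.
\]
The matrix $G_{\ell,e}$ is known before round $\ell$.
It is half the outer product of two vectors of $\ell_1$-norm at most $2$, so $\|G_{\ell,e}\|_1\le2$.
We draw the signs of round $\ell$ from the augmented form of Proposition~\ref{prop:gs}, applied to the vectors $a[G_{\ell,e}]/2$.
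Finally, we set $\Pi=\Pi_L$.
Telescoping gives
\begin{equation}\label{eq:telescope}
 Z=(R_0-J/s)\Pi_0+\sum_{\ell=1}^L\sum_{e\in M_\ell}\varepsilon_eG_{\ell,e}.
\end{equation}
The first term has mean $(R_0-J/s)J/s=0$, and its $\|\cdot\|_1$-norm is at most $1$.

For (i), apply $a[\cdot]$ to \eqref{eq:telescope}.
The first term is $1$-subgaussian by (S1), and each round contributes a term that is $18$-subgaussian conditioned on the past.
Now use (S2).

For (ii), condition on everything before round $\ell$, and consider $Y=\sum_e\varepsilon_ew_e$ with $w_e=b[G_{\ell,e}]$.
The sign vector is $9$-subgaussian.
By (S3), each coordinate $Y_\kappa$ satisfies $(\E|Y_\kappa|^\nu)^{2/\nu}=O(\nu)\sum_ew_{e,\kappa}^2$.
Minkowski's inequality in $L^{\nu/2}$ then gives
\[
 (\E\|Y\|_2^\nu)^{2/\nu}\le\sum_\kappa(\E|Y_\kappa|^\nu)^{2/\nu}=O(\nu)\sum_e\|w_e\|_2^2=O(\nu s).
\]
The claim follows from the triangle inequality in $L^\nu$, applied to the $L+1$ terms in \eqref{eq:telescope}.
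\end{proof}

\subsection{Embedding in Stages}
Let $H$ have maximum degree $d$ and average degree $\bar d$.
We call a partition $I_1,\dots,I_T$ of its vertices \emph{degree-balanced} if
\[
 \Big|\sum_{i\in I_t}(\deg(i)-\bar d)\Big|\le2d\qquad\text{for all }t.
\]

\begin{proposition}\label{prop:stages}
Let $n\ge4$, and let $H$ have a degree-balanced partition into $T$ nonempty parts, each of size at most $s$.
Then every labeling $h$ satisfies
\[
 \disc(H,h)=O\big(d\sqrt T\log n+n\sqrt s\,\log^{3/2}n\big).
\]
If all parts are independent sets of $H$, the second term can be omitted.
\end{proposition}

\begin{proof}
We may assume that $d\ge1$, and also that $m\le n^4$.
Indeed, if a coordinate $\kappa$ has $\sum_{x<y}h_\kappa(x,y)^2<n^{-2}$, then $\sum_{x<y}|h_\kappa(x,y)|\le1$ by Cauchy--Schwarz.
Every copy has error at most $2$ in such a coordinate, so we can delete it.
At most $n^2\binom n2$ coordinates remain.

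Let $A$ be the adjacency matrix of $H$, and set $h(x,x)=0$.
For $n\times n$ matrices $P$ and $P'$, define the symmetric bilinear map
\[
 Q(P,P')=\frac12\sum_{i,j,x,y}A_{ij}P_{ix}P'_{jy}\,h(x,y)\in\R^m .
\]
If $\Pi$ is the matrix of a permutation $\pi$, then $Q(\Pi,\Pi)=F(\pi)$.
We first find a doubly stochastic matrix $P_0$ with $Q(P_0,P_0)$ close to $\mu$, and then round it block by block.

\paragraph{A Fractional Embedding.}
Let $B$ be the matrix with entries $1/|I_t|$ on the blocks $I_t\times I_t$ and zeros elsewhere, and let $C=BAB$.
For a permutation $\sigma$ with matrix $\Sigma$, we have
\[
 Q(B\Sigma,B\Sigma)=\frac12\sum_{u\ne v}C_{uv}\,h(\sigma(u),\sigma(v)).
\]
Choose $\sigma$ uniformly at random.
The entries of $C$ sum to $2|E(H)|$, so the mean of this vector is within Euclidean distance $\tr(C)/2$ of $\mu$.
Note that $\tr(C)=\sum_t|I_t|^{-1}\sum_{i,j\in I_t}A_{ij}$ is at most $n$, and that it is $0$ if all parts are independent.

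Lemma~\ref{lem:variance} in the appendix bounds the variance in terms of $\|C\|_F$ and the spread of the off-diagonal row sums $r_u$ of $C$ around their mean $\bar r$.
Since $C$ has rank at most $T$ and operator norm at most $d$, we have $\|C\|_F\le d\sqrt T$.
For $u\in I_t$, we have $r_u=d_t-C_{uu}$, where $d_t$ is the average of $\deg(i)$ over $i\in I_t$.
By degree balance, $|d_t-\bar d|\le2d/|I_t|$.
Thus,
\[
 \Big(\sum_u(r_u-\bar r)^2\Big)^{1/2}\le\Big(\sum_u(r_u-\bar d)^2\Big)^{1/2}
 \le\Big(\sum_t\frac{4d^2}{|I_t|}\Big)^{1/2}+\|C\|_F\le3d\sqrt T .
\]
We can therefore fix $\sigma$ such that $P_0=B\Sigma$ satisfies
\begin{equation}\label{eq:start}
 \|Q(P_0,P_0)-\mu\|_2\le O(d\sqrt T)+\tr(C)/2 .
\end{equation}
With $X_t=\sigma(I_t)$, the matrix $P_0$ equals $J/|I_t|$ on each block $I_t\times X_t$ and vanishes elsewhere.

\paragraph{Rounding the Blocks.}
In stage $t=1,\dots,T$, we replace the block $I_t\times X_t$ by the matrix of a bijection.
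Write $P_t=P_{t-1}+Z_t$ for the result, where $Z_t$ is supported on this block.
Then
\begin{equation}\label{eq:step}
 Q(P_t,P_t)-Q(P_{t-1},P_{t-1})=a^t[Z_t]+Q(Z_t,Z_t),
 \qquad
 a^t_{ix}=\sum_{j,y}A_{ij}(P_{t-1})_{jy}\,h(x,y).
\end{equation}
As $P_{t-1}$ is doubly stochastic, the array $a^t/d$ is bounded.
We draw the bijection of stage $t$ from Lemma~\ref{lem:bijection}, applied to this array.
By part (i) and (S2), the vector $\sum_ta^t[Z_t]$ is $O(d\sqrt{T\log n})$-subgaussian.
Since $m\le n^4$, (S3) gives
\begin{equation}\label{eq:linear}
 \E\Big\|\sum_ta^t[Z_t]\Big\|_\infty=O(d\sqrt T\log n).
\end{equation}

\paragraph{Edges Within a Stage.}
If $I_t$ is independent, then $Q(Z_t,Z_t)=0$.
In general, for $(i,x)\in I_t\times X_t$, consider the bounded array $b^{ix}_{jy}=A_{ij}h(x,y)$ on $I_t\times X_t$.
Since $\|Z_t\|_1\le2|I_t|$,
\[
 \|Q(Z_t,Z_t)\|_2=\frac12\Big\|\sum_{i,x}(Z_t)_{ix}\,b^{ix}[Z_t]\Big\|_2
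 \le|I_t|\cdot\max_{i,x}\|b^{ix}[Z_t]\|_2 .
\]
We apply Lemma~\ref{lem:bijection}(ii) with $\nu=2\ln n$.
The maximum ranges over at most $n^2$ pairs, so its expectation is at most $(n^2)^{1/\nu}\cdot O(\sqrt{\nu s}\log n)=O(\sqrt s\,\log^{3/2}n)$.
Summing over the stages,
\begin{equation}\label{eq:inner}
 \E\sum_t\|Q(Z_t,Z_t)\|_2=O(n\sqrt s\,\log^{3/2}n).
\end{equation}
The final matrix $P_T$ is a permutation matrix.
Summing \eqref{eq:step} over $t$, and using \eqref{eq:start}, \eqref{eq:linear}, and \eqref{eq:inner}, bounds its expected error as claimed.
\end{proof}

It remains to choose the partition.
We sort the vertices by degree and take one vertex from each run of $T$ consecutive ones.
The telescoping argument behind this device is familiar from envy-freeness up to one good~\cite{KSV20,GY25}.

\begin{theorem}\label{thm:upper}
For all $d\ge1$ and $n\ge2$,
\[
 c^*(d,n)=O(d^{3/2}\log n)\qquad\text{and}\qquad c^*(n,n)=O(n^{5/4}\log^{3/2}n).
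\]
\end{theorem}

\begin{proof}
We may assume that $H$ has exactly $n\ge4$ vertices and maximum degree exactly $d\ge1$.
Given $T$, sort the vertices by degree and cut the list into consecutive groups of size $T$, the last of which may be smaller.
Consider any partition into $T$ parts, each containing at most one vertex of every group.
Each part then contains exactly one vertex of every full group.

We claim that such a partition is degree-balanced.
Compare the sums of $\deg(i)-\bar d$ over two parts.
The ranges of degrees within the full groups add up to at most $d$, so these groups contribute at most $d$ to the difference.
A smaller last group contributes at most $d$ as well, because $0$ and all values $\deg(i)-\bar d$ lie in an interval of length $d$.
Hence, any two of the $T$ sums differ by at most $2d$.
Since the sums add up to zero, the claim follows.

For the first bound, take $T=3d$.
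By Proposition~\ref{prop:strong}, we can choose all parts to be independent.
We discard empty parts and apply Proposition~\ref{prop:stages}.

For the second bound, take $T=\lceil\sqrt n\rceil$ and any partition of the above form.
Its parts have size at most $\lceil n/T\rceil\le2\sqrt n$.
Since $d<n$, Proposition~\ref{prop:stages} gives the result.
\end{proof}

Together with Theorem~\ref{thm:vectors}, this shows that $c^*(n,n)=n^{5/4+o(1)}$.

\section{Conclusion}
Fairness up to a constant number of vertices is not attainable for subgraphs, even though the analogous guarantee holds for all linear objectives.
The function in Alon's conjecture grows at least like $d^{6/5}$, while error $d^{3/2}$ is attainable up to a factor of $\log n$.

Several gaps remain.
For colorings of $K_n$, the exponent lies between $6/5$ and $5/4$.
Theorem~\ref{thm:vectors} shows that improving the upper bound requires a property of colors beyond their Euclidean length.
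Our examples also rely on $H$ being dense and having vertices of very different degrees, and we do not know whether linear error suffices for regular graphs.
Finally, we do not know whether the factor $\log n$ can be dropped from the bound $O(d^{3/2}\log n)$.

\section*{Appendix}
\appendix
\section{Averaging Along Matchings}
The following argument is standard in load balancing~\cite{GM96}.
\begin{lemma}\label{lem:mixing}
Let $s\ge2$ and $L=\lceil3\log_2s\rceil$.
There are matchings $M_1,\dots,M_L$ on $s$ points with $\|W_{M_L}\cdots W_{M_1}-J/s\|_1\le1$.
\end{lemma}
\begin{proof}
Let $M$ be a uniformly random matching with $\lfloor s/2\rfloor$ pairs, and let $z\in\R^s$ have coordinate sum zero.
Then $W_Mz$ also has coordinate sum zero, and
\[
 \|W_Mz\|_2^2=\|z\|_2^2-\frac12\sum_{\{i,j\}\in M}(z_i-z_j)^2 .
\]
A uniformly random pair has $\E(z_i-z_j)^2=2\|z\|_2^2/(s-1)$.
Since $\lfloor s/2\rfloor\ge(s-1)/2$, we get $\E\|W_Mz\|_2^2\le\|z\|_2^2/2$.

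Now draw $M_1,\dots,M_L$ independently, and apply this bound repeatedly to the columns of $\mathrm{Id}-J/s$.
As $W_MJ=J$, we obtain
\[
 \E\|W_{M_L}\cdots W_{M_1}-J/s\|_F^2\le2^{-L}s\le s^{-2}.
\]
It remains to note that $\|Z\|_1\le s\|Z\|_F$ for every $s\times s$ matrix $Z$.
\end{proof}

\section{Variance Under a Random Permutation}
The proof of the next lemma uses a decomposition in the style of Hoeffding~\cite{Hoe48}.
\begin{lemma}\label{lem:variance}
Let $n\ge4$, let $C$ be a symmetric real $n\times n$ matrix, let $r_u=\sum_{v\ne u}C_{uv}$, and let $\bar r$ be the mean of the $r_u$.
For a labeling $h$ and a uniformly random permutation $\sigma$, the vector $\Phi=\sum_{u\ne v}C_{uv}h(\sigma(u),\sigma(v))$ satisfies
\[
 \big(\E\|\Phi-\E\Phi\|_2^2\big)^{1/2}\le5\Big(\sum_u(r_u-\bar r)^2\Big)^{1/2}+3\|C\|_F .
\]
\end{lemma}
\begin{proof}
Let $\alpha_u=(r_u-\bar r)/(n-2)$, so that $\sum_u\alpha_u=0$.
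For $u\ne v$, define $K_{uv}$ by
\[
 C_{uv}=\frac{\bar r}{n-1}+\alpha_u+\alpha_v+K_{uv},
\]
and set $K_{uu}=0$.
The matrix $K$ is symmetric and has zero row sums.
It is thus orthogonal to the other terms of this decomposition, which implies $\|K\|_F\le\|C\|_F$.
With $g(x)=\sum_{y\ne x}h(x,y)$, the vector $\Phi$ is the sum of a constant vector and of
\[
 \Phi_1=2\sum_u\alpha_u\,g(\sigma(u))\qquad\text{and}\qquad
 \Phi_2=\sum_{u\ne v}K_{uv}\,h(\sigma(u),\sigma(v)).
\]
Both have mean zero.

In $\E\|\Phi_1\|_2^2$, the factor $\E\langle g(\sigma(u)),g(\sigma(v))\rangle$ depends only on whether $u=v$, and its absolute value is at most $(n-1)^2$.
Since $\sum_{u\ne v}\alpha_u\alpha_v=-\sum_u\alpha_u^2$,
\[
 \E\|\Phi_1\|_2^2\le8(n-1)^2\sum_u\alpha_u^2\le18\sum_u(r_u-\bar r)^2 .
\]
In $\E\|\Phi_2\|_2^2$, the factor $\E\langle h(\sigma(u),\sigma(v)),h(\sigma(u'),\sigma(v'))\rangle$ depends only on $|\{u,v\}\cap\{u',v'\}|$, and its absolute value is at most $1$.
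Because $K$ has zero row sums, the products $K_{uv}K_{u'v'}$ add up to $2\|K\|_F^2$, $-4\|K\|_F^2$, and $2\|K\|_F^2$ over the terms with intersection size $2$, $1$, and $0$, respectively.
Hence, $\E\|\Phi_2\|_2^2\le8\|C\|_F^2$.
The triangle inequality completes the proof.
\end{proof}

\end{document}
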